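\documentclass[runningheads,11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\dg}{^\circ}
\newcommand{\eps}{\varepsilon}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{Recognizing Greedy-Drawable Graphs Is $\ER$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph in the Euclidean plane is greedy if, for any two nodes $s$ and $t$, some neighbor of $s$ is closer to $t$ than $s$ is. The graphs with such a drawing have been characterized among trees and pseudo-trees, and they include all 3-connected planar graphs. We determine the complexity of the general characterization problem: deciding whether a graph has a greedy drawing in $\mathbb R^2$ is complete for the existential theory of the reals, and in particular NP-hard. We also show that greedy-drawable graphs with $n$ nodes need $2^{\Theta(n)}$ bits per coordinate in the worst case. The previous lower bound was $\Omega(n)$.
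\end{abstract}

\section{Introduction}

In \emph{greedy routing}, a node forwards a message to any neighbor that is closer to the destination. Rao et al.~\cite{rao} suggested running this rule on virtual coordinates, which can be chosen to suit the network. Coordinates for which every message arrives form a \emph{greedy drawing}, or \emph{greedy embedding}. The basic question of the area is which networks have such coordinates in the Euclidean plane.

Papadimitriou and Ratajczak~\cite{pr} observed that $K_{k,5k+1}$ has no greedy drawing and conjectured that all 3-connected planar graphs have one. This was confirmed for triangulations by Dhandapani~\cite{dh}, and in general by Leighton and Moitra~\cite{lm} and by Angelini, Frati and Grilli~\cite{afg}. Da Lozzo et al.~\cite{ddf} showed that the drawing can be made planar. N\"ollenburg and Prutkin~\cite{np} characterized the greedy-drawable trees, as a step towards characterizing all greedy-drawable graphs. Miyata and Nosaka~\cite{mn} made that characterization fully combinatorial and extended it to pseudo-trees. Both classes can be recognized in linear time. For general graphs, to our knowledge, neither an efficient algorithm nor a hardness result was known. In the hyperbolic plane the question does not arise, since there every connected graph has a greedy drawing~\cite{kl}.

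A second question is how long the coordinates must be, because they travel in the message header. In the hyperbolic plane, $O(\log n)$ bits suffice~\cite{eg}. In the Euclidean plane, some trees~\cite{adf} and some Christmas cacti~\cite{pru} need exponential area, that is, $\Omega(n)$ bits per Cartesian coordinate.

Several other realization problems defined by distances are known to be hard. Recognizing nearest neighbor graphs is NP-hard~\cite{ew}. Recognizing penny graphs~\cite{ls} and Euclidean preference profiles~\cite{pe} is complete for the class $\ER$. This class consists of the problems that reduce in polynomial time to the solvability of polynomial equations and inequalities over the reals, and it lies between NP and PSPACE; see~\cite{scm}. In those problems the input prescribes which distances are compared. In a greedy drawing, the drawing itself decides which neighbor serves which destination, and adding an edge only removes constraints. The main work in a reduction is to take this freedom away.

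\subsubsection{Our contributions.}
We prove that deciding whether a graph has a greedy drawing in $\mathbb R^2$ is $\ER$-complete, even for graphs of diameter at most three (Theorem~\ref{thm:main}). Thus the results for trees have no efficient counterpart for general graphs unless $\mathrm P=\ER$. Moreover, drawability has no polynomial-time checkable certificates unless $\mathrm{NP}=\ER$, and non-drawability has none unless $\mathrm{NP}=\mathrm{coNP}$.

We also settle the worst-case length of coordinates. A grid of side $2^{2^{\Theta(n)}}$ is always sufficient and sometimes necessary for a greedy-drawable graph with at most $n$ nodes (Theorem~\ref{thm:grid}).

Both results rest on a simulation (Theorem~\ref{thm:sim}). A gadget of constant size behaves like a single point that has several directed neighborhoods and must route greedily with each of them. We use only two results without proof: the hardness of order type realizability, and a bound on rational solutions of strict polynomial inequalities. Both are stated in Section~\ref{sec:results}.

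\section{Preliminaries}

A \emph{drawing} of a graph $G$ assigns a point of $\mathbb R^2$ to each node. Edges may cross, and we use the same name for a node and its point. We write $|pq|$ for the Euclidean distance and $e(\varphi)=(\cos\varphi,\sin\varphi)$ for the unit vector of direction $\varphi$. ``Closer'' always means strictly closer. A drawing is \emph{greedy} if for every \emph{source} $s$ and every \emph{target} $t\neq s$, some neighbor $u$ of $s$ satisfies $|ut|<|st|$. In a greedy drawing, distinct nodes lie at distinct points, and every node is adjacent to all nodes nearest to it.

We use two consequences of the law of cosines. First,
\begin{equation}\label{eq:angle}
|pq|>|hp|\ge|hq|>0\quad\Longrightarrow\quad \cos\angle phq<\frac{|hq|}{2|hp|},
\end{equation}
so that in particular $\angle phq>60\dg$. Second, if $w=u+\lambda e$ with $\lambda>0$ and a unit vector $e$, then every point $y$ satisfies
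\begin{equation}\label{eq:side}
|yu|<|yw|\iff\ip{y-u}{e}<\lambda/2,\qquad\quad |yw|<|yu|\iff\ip{y-u}{e}>\lambda/2 .
\end{equation}

Fix a nonempty set $H$ of nodes, called \emph{hubs}. The components of $G-H$ are called \emph{pieces}. In a greedy drawing, choose for each node $t$ of each piece $C$ a node nearest to $t$ among those outside $C$. We say that $t$ is \emph{docked} at that node. The next lemma is the argument of~\cite{pr} for $K_{k,5k+1}$, applied to pieces.

\begin{lemma}\label{lem:dock}
Every node of a piece $C$ is docked at a hub adjacent to $C$. If nodes $t,t'$ of different pieces are docked at the same hub $h$, then $|tt'|>\max\{|ht|,|ht'|\}$, and hence $\angle tht'>60\dg$.
\end{lemma}
\begin{proof}
Let $s$ be any node outside $C$ that is nearest to $t\in C$. It has a neighbor closer to $t$, and this neighbor lies in $C$. So $s$ is a hub adjacent to $C$. Since $t'$ is not a hub, $|tt'|>|th|$. The other inequality is symmetric, and~\eqref{eq:angle} bounds the angle.
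\end{proof}

\begin{definition}[Clause system]
A \emph{clause system} consists of a finite set $S$ of \emph{sites} and, for each $s\in S$, five \emph{clauses} $N_1(s),\dots,N_5(s)\subseteq S\setminus\{s\}$. A \emph{realization} places the sites in $\mathbb R^2$ such that, for all distinct $s,t\in S$, each clause of $s$ contains a site $u$ with $|ut|<|st|$.
\end{definition}

\subsubsection{Outline of the reduction.}
Section~\ref{sec:capacity} shows that a hub has a limited capacity for pieces, and that a full hub is almost rigid. Section~\ref{sec:selector} uses this to build a graph that needs five different exits towards any distant target. In Section~\ref{sec:sim} we combine these tools to turn a clause system into an equivalent graph. Section~\ref{sec:sep} shows that clauses can force two point sets to be separable by a line. Such separations determine order types, which yields the main results in Section~\ref{sec:results}.

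\section{Capacity of hubs}\label{sec:capacity}

Throughout this section we consider a greedy drawing of a graph with a given set of hubs. A node with three leaves leaves an opening angle of less than $60\dg$ for the rest of a greedy tree, so a tree has room for only a few such nodes~\cite{np}; see also~\cite{lm}. With the help of a hub there is room for many, but they have to be spread over many scales.

\begin{definition}[Spike, deep piece]
An \emph{$L$-spike} consists of a clique of \emph{centers} $c_1,\dots,c_L$ and three \emph{leaves} attached to each center. A piece is \emph{$R$-deep} at a hub $h$ if it has six nodes docked at $h$ whose distances from $h$ differ pairwise by factors greater than $R^2$.
\end{definition}

When a piece is a spike, its centers and leaves may have additional edges to hubs.

\begin{lemma}\label{lem:deep}
For every $R$ there is an $L_0$ with the following property. Every piece that is an $L$-spike with $L\ge L_0$ and is adjacent to at most seven hubs is $R$-deep at some hub.
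\end{lemma}
\begin{proof}
Call a center \emph{regular} if it is the only nearest node of each of its three leaves. Any other center has a leaf with a hub as a nearest node. Leaves are pairwise non-adjacent, so by~\eqref{eq:angle} two leaves with a common nearest node form an angle greater than $60\dg$ there. Hence at most $35$ centers are not regular, and the three leaves of a regular center form pairwise angles greater than $60\dg$.

At least $(L-35)/7$ regular centers are docked at one hub $h$. It suffices to bound, by an absolute constant, the number of these whose distance from $h$ lies in an interval $[\rho,2\rho]$.

Divide this annulus into a constant number of cells of diameter at most $\kappa=\rho/20$. Divide the unit circle into a constant number of arcs of length at most $\eta=1/20$. The \emph{type} of a center consists of its cell and the three arcs that contain the directions to its leaves. Suppose that five of our centers have the same type.

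Let $\ell=c+\lambda e$ and $\ell'=c'+\lambda'e'$ be corresponding leaves of two of them, where $e,e'$ are unit vectors with $|e-e'|\le\eta$. If $\lambda\ge\lambda'\ge2\kappa$, then
\[
|\ell\ell'|\le\kappa+(\lambda-\lambda')+\eta\lambda'<\lambda ,
\]
which contradicts the regularity of $c$. So at most three of the five centers have a leaf at distance $2\kappa$ or more. Choose $c,c'$ among the remaining ones.

Now $|\ell\ell'|<5\kappa$, whereas every hub is at distance more than $\rho-2\kappa$ from $\ell$ and $\ell'$. Thus the neighbor of $\ell$ that is closer to $\ell'$ must be $c$, and the neighbor of $\ell'$ that is closer to $\ell$ must be $c'$. With $w=c'-c$, we obtain from~\eqref{eq:side} that
\[
\ip{w}{e}+\lambda'\ip{e}{e'}<\lambda/2,\qquad -\ip{w}{e'}+\lambda\ip{e}{e'}<\lambda'/2 .
\]
Their sum gives $(\lambda+\lambda')(\ip{e}{e'}-\frac12)<\eta|w|$, so $\lambda+\lambda'<3\eta|w|$. Substituting back yields $\ip{w}{e}<\frac32\eta|w|$ and $-\ip{w}{e}\le-\ip{w}{e'}+\eta|w|<\frac52\eta|w|$. Therefore $e$ is within $8\dg$ of one of the two directions perpendicular to $w$. This holds for all three leaves of $c$, so two of them form an angle below $16\dg$, a contradiction.
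\end{proof}

\begin{lemma}\label{lem:capacity}
Let $R\ge30$. Suppose that $a+b$ distinct pieces have nodes docked at $h$, and that the first $a$ of them are $R$-deep at $h$. Then $4a+3b\le16$, with equality only for $(a,b)=(4,0)$ and $(a,b)=(1,4)$. In these two cases, every ray from $h$ is within $50\dg$ of the ray to some node docked at $h$.
\end{lemma}
\begin{proof}
A positive number is within a factor $R$ of at most one of the six distances of a deep piece. This gives the following property.
\begin{quote}
$(*)$ Given up to five positive numbers, a deep piece has a node docked at $h$ whose distance from $h$ differs from each of them by a factor greater than $R$.
\end{quote}
By Lemma~\ref{lem:dock}, $a+b\le5$. Choose a representative docked at $h$ in each of the last $b$ pieces. Then choose representatives of the first $a$ pieces one at a time, applying $(*)$ to the distances of all earlier representatives.

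Let $\delta=\arcsin\frac1{2R}<1\dg$. The rays from $h$ to the representatives divide the full angle into gaps greater than $60\dg$. By~\eqref{eq:angle}, a gap next to one of the $a$ deep representatives is greater than $90\dg-\delta$. There are $a$ such gaps if $b=0$, and at least $a+1$ if $a,b\ge1$. This excludes $(a,b)=(2,3),(3,2),(4,1),(5,0)$ and leaves the following cases.
\[
\begin{array}{l|ccccc}
a&0&1&2&3&4\\\hline
b\text{ at most}&5&4&2&1&0\\
4a+3b\text{ at most}\ &\ 15\ &\ 16\ &\ 14\ &\ 15\ &\ 16
\end{array}
\]
In both cases of equality the lower bounds on the gaps add up to more than $356\dg$. So every gap is smaller than $94\dg$.
\end{proof}

Let $f_1,f_2,f_3,f_4$ be the unit vectors of directions $90\dg,150\dg,210\dg,270\dg$.

\begin{lemma}\label{lem:shape}
For every $\eps>0$, the following holds in the case $(a,b)=(1,4)$ if $R$ is large enough. After a similarity transformation, $h$ is the origin and the deep piece has a node on the positive $x$-axis. The other pieces can be numbered so that all nodes of the $j$-th piece that are docked at $h$ lie within distance $\eps$ of $f_j$.
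\end{lemma}
\begin{proof}
Choose representatives $t_1,\dots,t_4$ of the four pieces and $z$ of the deep piece as above. Put $h$ at the origin and $z$ in direction $0\dg$, number the $t_j$ counterclockwise, and scale so that $|ht_1|=1$. The five gaps exceed $90\dg-\delta$, $60\dg$, $60\dg$, $60\dg$ and $90\dg-\delta$. These bounds add up to $360\dg-2\delta$, so each gap is within $2\delta$ of its bound. By~\eqref{eq:angle}, the smaller of $|ht_j|,|ht_{j+1}|$ is at least $2\cos(60\dg+2\delta)$ times the larger. Hence $|t_jf_j|=O(\delta)$.

Let $t$ be another node of the $j$-th piece that is docked at $h$. Apply $(*)$ to the distances of $t_1,\dots,t_4,t$ to obtain a node $z'$. The previous paragraph applies to $z'$ and $t_1,\dots,t_4$, and it applies again with $t$ in place of $t_j$. The two quadruples share three points, so both are $O(\delta)$-close to the same rotated copy of $\{f_1,\dots,f_4\}$, and $t$ and $t_j$ are close to the same point of it. Thus $|tt_j|=O(\delta)$.
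\end{proof}

\subsubsection{Drawing full hubs.}
Both cases of equality can be drawn. In the \emph{standard drawing} of an $L$-spike at $h$ in direction $\psi$, the center $c_i$ lies at $h+3^ie(\psi)$. Its leaves lie at $c_i+\lambda e(\psi+\theta)$ for $\theta=119\dg,180\dg,241\dg$, where $\lambda>0$ is small.

If all nodes of the spike are adjacent to $h$, this is a greedy drawing of the spike together with $h$. Indeed, a center that is not adjacent to the target uses the center of the target. A leaf of $c_i$ uses $c_i$ if the target is $c_j$ or a leaf of $c_j$ with $j\ge i$. If $j<i$, it uses $h$, because $3^j<3^i-3^j$.

A \emph{cross} at $h$ consists of four standard spikes in directions $0\dg,90\dg,180\dg,270\dg$. A \emph{star} at $h$ consists of a standard spike in direction $0\dg$ and four \emph{slots}. The slots are the points at distance $1$ from $h$ in directions
\[
90\dg-3\eta,\quad150\dg-\eta,\quad210\dg+\eta,\quad270\dg+3\eta ,
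\]
where $0<\eta<1\dg$ and $3^L\sin3\eta<\frac12$. We regard each slot as a piece of its own. The next fact follows from~\eqref{eq:side} for $\lambda=0$, and by continuity for small $\lambda$:
\begin{equation}\label{eq:cluster}
\text{in a cross or star, each point of a piece is closer to $h$ than to all other pieces.}
\end{equation}

\section{Selectors}\label{sec:selector}

A \emph{fan} consists of a clique of five nodes and five leaves, one attached to each node of the clique. These leaves are called \emph{ports} and carry the labels $1,\dots,5$. The graph $F_L$ consists of a node $g$, an $L$-spike and four fans. The node $g$ is adjacent to all other nodes, except for the ports and the three leaves of $c_L$.

Given a drawing of $F_L$ and a point $t$, call a node \emph{stuck} if none of its neighbors in $F_L$ is closer to $t$.

\begin{lemma}\label{lem:selector}
There is an integer $D\ge2$ with the following property. Consider a greedy drawing of $F_D$ and a point $t$ at distance at least $D\cdot\diam F_D$ from all its nodes, where $\diam$ is the Euclidean diameter. If all stuck nodes are ports, then each of the five labels occurs at a stuck port.
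\end{lemma}
\begin{proof}
Suppose that there is a counterexample for every $D$, and let $D\to\infty$. We pass to subsequences freely, so we may assume that the same label $i$ is always missing. Take $g$ as the only hub. By Lemmas~\ref{lem:deep} and~\ref{lem:shape}, we can normalize the drawings so that $g$ is the origin, the spike has a node $z$ on the positive $x$-axis, and the $j$-th fan converges to the point $f_j$. We may assume that the direction of $t$ converges to some $\tau$. We may also assume that in the $j$-th fan, the direction of the edge leading to the port with label $i$ converges to some $\theta_j$.

We first bound $\tau$. If $\cos\tau>0$, then $z$ is eventually closer to $t$ than $g$, by~\eqref{eq:side} and $|gz|\le|gt|/D$. The spike node closest to $t$ would then be stuck. So $\tau\in[90\dg,270\dg]$, and after a reflection $\tau\in[90\dg,180\dg]$.

A port has only one neighbor, so every other node is closer to that neighbor than to the port. The edges of the fans have lengths tending to $0$. In the limit,~\eqref{eq:side} therefore gives $\ip{f_k-f_j}{e(\theta_j)}\le0$ for all $j,k$. Taking $k=1,3$ for $j=2$, and $k=2,4$ for $j=1$, we obtain
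\[
\theta_2\in[120\dg,180\dg],\qquad\theta_1\in[0\dg,120\dg].
\]
The ports with label $i$ are not stuck, so~\eqref{eq:side} also gives $\ip{e(\tau)}{e(\theta_j)}\le0$. For $j=2$ this forces $\tau=90\dg$. For $j=1$ it then forces $\theta_1=0\dg$.

Consider the port with label $i$ in the first fan. Its edge has a unit direction $e$ tending to $(1,0)$, and its neighbor tends to $(0,1)$. By~\eqref{eq:side}, all nodes $y$ of the spike satisfy $\ip{y}{e}\le o(1)$. By Lemma~\ref{lem:dock}, their directions are within $30\dg+o(1)$ of $0\dg$. Hence the whole spike converges to the origin.

Finally, the three leaves of $c_D$ have degree one in $F_D$. So the first and the fourth fan are closer to $c_D$ than to these leaves. By~\eqref{eq:side}, the limit direction $u$ of each of the three leaf edges satisfies $\ip{f_1}{u}\le0$ and $\ip{f_4}{u}\le0$, that is, $u=(\pm1,0)$. But by~\eqref{eq:angle} the three edges form pairwise angles greater than $60\dg$, a contradiction.
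\end{proof}

We fix such a $D$ and call $F_D$ the \emph{selector}.

\begin{lemma}\label{lem:selector-drawing}
For every direction $\varphi$, the selector has a greedy drawing with the following property. For all but finitely many unit vectors $d$ within $20\dg$ of $e(\varphi)$, every node $x$ other than a port has a neighbor $w$ with $\ip{w-x}{d}>0$.
\end{lemma}
\begin{proof}
By rotation we may assume $\varphi=180\dg$. Start with a star at $g=(0,0)$, and turn the three leaves of $c_D$ into the directions $0\dg$ and $\pm61\dg$. Replace each slot by the clique of a fan, placed on a very short arc of the unit circle. Put the port of a clique node $u$ at $(1+\lambda)u$, with $\lambda$ small.

We check that the drawing is greedy. All other nodes $y$ satisfy $\ip{y}{u}\le1$, so they are closer to $u$ than to its port. Similarly, all other nodes are closer to $c_D$ than to a given leaf of $c_D$. For its two siblings this holds because of the angle $61\dg$, and the remaining nodes are seen from $c_D$ within $10\dg$ of direction $180\dg$. The node $g$ is adjacent to the target or to its only neighbor. Every remaining source is adjacent to $g$, and by~\eqref{eq:cluster} it uses $g$ for targets in other pieces. Inside a fan it uses the clique, and inside the spike it acts as in the standard drawing.

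Now let $d$ be within $20\dg$ of $e(180\dg)$ and not perpendicular to any clique node $u$ of a fan. For such a node $u$, let $w$ be its port if $\ip{u}{d}>0$, and let $w=g$ otherwise. For $g$, take a clique node of the second fan. For the leaves of $c_D$, take $c_D$. For all other nodes of the spike, take $g$.
\end{proof}

\section{Simulating clause systems}\label{sec:sim}

Fix $\eps>0$ with $2\eps\le(1-\eps)/(D+4)$. Fix $R\ge30$ for this $\eps$ by Lemma~\ref{lem:shape}, and then $L=L_0$ for this $R$ by Lemma~\ref{lem:deep}. These are absolute constants. In this section, ``spike'' means an $L$-spike that forms a piece of its own. To \emph{join} a piece to a hub means to make all its nodes adjacent to that hub.

Given a clause system on $S$, we construct a graph $G$. Let $\varphi_j=30\dg j-15\dg$ for $j=1,\dots,12$. Each site $s$ contributes the following.
\begin{itemize}
\item There are $25$ \emph{hubs of $s$}: the site $s$ itself and twelve pairs of \emph{ring hubs} $u_j,v_j$.
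\item There are four \emph{inner spikes}, indexed by $\psi=0\dg,90\dg,180\dg,270\dg$. Each is joined to $s$. For each of the six $j$ with $\cos(\varphi_j-\psi)>0$, it is also joined to $u_j$ if $\psi\in\{0\dg,180\dg\}$, and to $v_j$ otherwise.
\item There are $24$ \emph{outer spikes}. For each $j$, two of them are joined to both $u_j$ and $v_j$.
\item There are $96$ selectors, each joined to all $25$ hubs of $s$. In addition, each of their ports with label $i$ is adjacent to all sites in $N_i(s)$.
\end{itemize}
Finally, the hubs of all sites together form a clique. Note that each spike is adjacent to at most seven hubs, and each ring hub is adjacent to exactly three spikes.

\begin{lemma}\label{lem:sound}
In every greedy drawing of $G$, the sites form a realization of the clause system.
\end{lemma}
\begin{proof}
We first determine where the pieces are docked. By Lemma~\ref{lem:deep}, we can assign each spike to one hub at which it is $R$-deep. For a hub $h$, let $a_h$ be the number of spikes assigned to it. Let $b_h$ be the number of other pieces with a node docked at $h$. Every spike contributes at least $4$ and every selector at least $3$ to the following sum, so Lemma~\ref{lem:capacity} gives
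\[
400|S|=(4\cdot28+3\cdot96)|S|\le\sum_h(4a_h+3b_h)\le16\cdot25|S|=400|S| .
\]
Equality holds throughout. Hence all nodes of a piece are docked at the same hub, $b_h$ counts only selectors, and each $(a_h,b_h)$ is $(4,0)$ or $(1,4)$. A ring hub is adjacent to only three spikes, so it has type $(1,4)$. Thus the $24$ ring hubs of a site receive all its $96$ selectors, and the site itself has type $(4,0)$.

Now let $s\neq t$ be sites, and let $h$ be a hub of $s$ closest to $t$. By Lemma~\ref{lem:capacity}, some node $y$ docked at $h$ satisfies $\alpha=\angle yht\le50\dg$. Put $r=|hy|$, and let $C$ be the piece of $y$. Since $t\notin C$, we have $|yt|\ge r$, which means $r\le|ht|/(2\cos\alpha)$. Consequently,
\[
|yt|^2=|ht|^2+r^2-2r|ht|\cos\alpha
\le|ht|^2-r|ht|\Bigl(2\cos\alpha-\frac1{2\cos\alpha}\Bigr)
\le|ht|^2-\frac{r|ht|}2 ,
\]
and so $|yt|\le|ht|-r/4$.

The node of $C$ closest to $t$ has a neighbor outside $C$ that is closer still. By the choice of $h$, this neighbor is not a hub of $s$. A spike docked at $h$ is adjacent only to hubs of $s$. So $C$ is a selector of $s$, and $h$ is a ring hub.

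By Lemma~\ref{lem:shape} and the choice of $\eps$, we have $\diam C\le r/(D+4)$. This has two consequences. First, all nodes of $C$ are closer to $t$ than $h$ is. Second, all nodes outside $C$, including $t$, have distance at least $r-\diam C>D\cdot\diam C$ from $C$. In particular, no outside neighbor helps when source and target both lie in $C$. So the drawing of $C$ is greedy on its own.

Let $x\in C$ be stuck with respect to $t$. It has a neighbor $u$ outside $C$ with
\[
|ut|<|xt|<|ht|\le|st| .
\]
Again $u$ is not a hub of $s$. So $x$ is a port, and $u\in N_i(s)$ for its label $i$. By Lemma~\ref{lem:selector}, all five labels occur in this way. Thus each clause of $s$ contains a site closer to $t$ than $s$ is.
\end{proof}

\begin{lemma}\label{lem:complete}
If the clause system has a realization, then $G$ has a greedy drawing.
\end{lemma}
\begin{proof}
Start with a realization. For each $j$, fix a drawing of the selector from Lemma~\ref{lem:selector-drawing} with $\varphi=\varphi_j$. At each site $s$ we measure directions in a rotated frame. We choose this frame so that the directions to the other sites avoid the multiples of $15\dg$ and the finitely many exceptional directions of the twelve selector drawings.

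We use scales $1\gg\sigma_1\gg\sigma_2\gg\sigma_3\gg\sigma_4$, each sufficiently small in terms of all earlier choices. Put $u_j$ and $v_j$ at $s+(\sigma_1\pm\sigma_2)e(\varphi_j)$. Draw the inner spikes as a cross at $s$, each in the direction of its index. Draw stars at $u_j$ and $v_j$ whose spikes, the two outer spikes, point towards each other. Scale all crosses and stars by $\sigma_3$, and take their parameter $\lambda$ small. Into each of the eight slots of pair $j$, put the selector drawing for $\varphi_j$, scaled by $\sigma_4$. We call a hub together with its cross or star a \emph{cluster}.

Let $x$ be a source and $y$ a target. If they lie in the same cluster, then $x$ has a closer neighbor by~\eqref{eq:cluster} and the greediness of the standard and selector drawings. So assume that they lie in different clusters, and that $x$ belongs to the site $s$. Let $d$ be the limit of the unit direction from $x$ to $y$ as the scales separate. By~\eqref{eq:side}, a neighbor $w$ is closer to $y$ if $|xw|/|xy|$ tends to $0$ and the angle between $w-x$ and $d$ tends to an acute angle.

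\emph{Case 1: $x$ is a hub.} It uses the hub of the cluster of $y$.

\emph{Case 2: $x$ lies in an outer spike of pair $j$.} If $y$ lies in the other cluster of this pair, then $x$ uses the hub of that cluster. Otherwise, $d$ is not perpendicular to $e(\varphi_j)$. For targets belonging to other sites this follows from the choice of the frame. For targets belonging to $s$ it holds because $d$ points into the ring. Since $x$ lies between $u_j$ and $v_j$, up to a small angle controlled by $\lambda$, one of these two hubs is closer to $y$.

\emph{Case 3: $x$ lies in the inner spike $\psi$.} Here $\ip{d}{e(\psi)}\neq0$. If this product is negative, then $x$ uses $s$. Let it be positive. If $y$ lies in a cluster of some pair $j$ of $s$, then $x$ is adjacent to $u_j$ or $v_j$ and uses it. If $y$ belongs to another site, then $x$ uses an adjacent ring hub whose direction is within $15\dg$ of $d$.

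\emph{Case 4: $x$ lies in a selector of pair $j$.} If $y$ belongs to $s$, then $x$ uses the hub of the cluster of $y$. Let $y$ belong to a site $t\neq s$. A port with label $i$ uses a site of $N_i(s)$ that is closer to $t$ than $s$ is. Let $x$ be any other node. If $d$ is within $20\dg$ of $e(\varphi_j)$, then $x$ uses the neighbor given by Lemma~\ref{lem:selector-drawing}. Otherwise, choose $k$ with $e(\varphi_k)$ within $15\dg$ of $d$. Then $\ip{e(\varphi_k)-e(\varphi_j)}{d}>0$, and $x$ uses $u_k$.
\end{proof}

The hubs form a clique, and every other node is adjacent to a hub. We have therefore proved the following.

\begin{theorem}\label{thm:sim}
From a clause system on $S$, one can construct in polynomial time a graph $G$ with $O(|S|)$ nodes and diameter at most three that has a greedy drawing if and only if the system has a realization. The sites are nodes of $G$, and every greedy drawing of $G$ restricts to a realization.
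\end{theorem}

\section{Separating point sets by clauses}\label{sec:sep}

A \emph{separation} on a finite set $V$ is a pair $(P,Q)$ of disjoint nonempty subsets with $|P|+|Q|=4$. A placement of $V$ at distinct points \emph{satisfies} it if $\conv P\cap\conv Q=\emptyset$.

Given separations $(P_1,Q_1),\dots,(P_m,Q_m)$ on $V$, we define a clause system. Its sites are the elements of $V$ and $m$ \emph{levels}. Level $j$ consists of an \emph{apex} $z_j$ and a set $A_j$ of four \emph{anchors}. Let $B_j$ be the set of all sites of the levels $j+1,\dots,m$. Table~\ref{tab:clauses} lists the clauses. Since $|P_j||Q_j|\le4$, each site has at most five, and we repeat clauses to obtain exactly five.

\begin{table}[h]
\centering
\begin{tabular}{l@{\qquad}l}
site&clauses\\\hline
$v\in V$&the set of all other sites\\
anchor in $A_j$&$\{z_j\}\cup B_j$\\
apex $z_j$&$\{p,q\}\cup B_j$, for every $p\in P_j$ and $q\in Q_j$\\
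&$\{z_{j-1}\}\cup A_j\cup B_j$, if $j\ge2$\\\hline
\end{tabular}
\medskip
\caption{The clause system of a list of separations.}\label{tab:clauses}
\end{table}

\begin{lemma}\label{lem:sep}
A placement of $V$ at distinct points extends to a realization of this clause system if and only if it satisfies all $m$ separations.
\end{lemma}
\begin{proof}
Consider a realization, a level $i$ and an anchor $t\in A_i$. We claim that $z_i$ is closer to $t$ than every site of $B_i$. Let $s$ be a site of $B_i$ closest to $t$, and let $j>i$ be its level. Each clause of $s$ contains a site closer to $t$, which must lie outside $B_i$. The clause of an anchor of level $j$ is contained in $B_i$, so $s=z_j$. In the last clause of $z_j$, only $z_{j-1}$ can lie outside $B_i$, and only if $j-1=i$. This proves the claim.

For another anchor $t'\in A_i$, the claim and the clause of $t'$ give $|z_it|<|t't|$. By symmetry and~\eqref{eq:angle}, the four anchors form pairwise angles greater than $60\dg$ at $z_i$. So they do not lie in an open half-plane whose boundary passes through $z_i$.

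By the claim and the clauses of $z_i$, for all $p\in P_i$ and $q\in Q_i$, one of $p,q$ is closer to $t$ than $z_i$ is. Hence the open disk with center $t$ and radius $|tz_i|$ contains all of $P_i$ or all of $Q_i$. A point $w\in\conv P_i\cap\conv Q_i$ would lie in this disk for every $t\in A_i$. Then~\eqref{eq:side} gives $\ip{t-z_i}{w-z_i}>0$ for all four anchors, a contradiction.

Conversely, let a placement of $V$ satisfy all separations. We add the levels in the order $j=1,\dots,m$. For level $j$, choose coordinates in which $P_j$ lies strictly to the left of the $y$-axis and $Q_j$ strictly to the right. Let all sites placed so far lie within distance $\rho$ of the origin. Put $z_j=(0,-10\rho)$, and put the anchors at $z_j+Me(\theta)$ for
\[
\theta=-3\eta,\quad60\dg-\eta,\quad120\dg+\eta,\quad180\dg+3\eta .
\]
For small $\eta>0$, the vectors from $z_j$ to $Q_j$ form acute angles with the first two directions, and those from $z_j$ to $P_j$ form acute angles with the last two. For large $M$, each anchor is therefore closer to all of $P_j$, or to all of $Q_j$, than to $z_j$.

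We check the clauses of level $j$ for each target $t$. If $t$ belongs to a later level, it lies in all these clauses itself. If $t$ was placed before level $j$, it is closer to every earlier site than to $z_j$, and closer to $z_j$ than to the anchors. The target $z_j$ lies in the clause of each anchor. Finally, let $t\in A_j$. It is closer to $z_j$ than to the other anchors, since their angles at $z_j$ exceed $60\dg$. It lies in $\{z_{j-1}\}\cup A_j\cup B_j$, and the clauses $\{p,q\}\cup B_j$ are satisfied by the choice of $M$. The clauses of the elements of $V$ only require distinct positions.
\end{proof}

Theorem~\ref{thm:sim} and Lemma~\ref{lem:sep} combine as follows.

\begin{proposition}\label{prop:graph}
From $m$ separations on $V$, one can construct in polynomial time a graph with $O(|V|+m)$ nodes and diameter at most three whose node set contains $V$. It has a greedy drawing if and only if some placement satisfies all the separations. In every greedy drawing, the positions of $V$ satisfy them.
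\end{proposition}

\section{Recognition and grid size}\label{sec:results}

Write $[pqr]$ for twice the signed area of the triangle $pqr$. Its sign is the \emph{orientation} of the triple. In \emph{simple order type realizability}, the input is an alternating map $\chi$ from the ordered triples of distinct elements of a finite set $V$ to $\{+1,-1\}$. The question is whether some placement of $V$ in the plane has these orientations. This problem is $\ER$-complete by the work of Mn\"ev~\cite{mnev} and Shor~\cite{shor}; see~\cite{mat} for an exposition.

Four points $a,b,c,d$ in general position have, up to scaling, a unique affine dependence, namely
\[
[bcd]\,a-[acd]\,b+[abd]\,c-[abc]\,d=0 .
\]
Thus, of the seven partitions of the four points into two nonempty parts, exactly one has intersecting convex hulls. This \emph{Radon partition} groups the points by the signs of their coefficients. For an abstract map $\chi$, the signs $\chi(bcd),-\chi(acd),\chi(abd),-\chi(abc)$ define a partition in the same way, unless they are all equal. In that case $\chi$ is not realizable. Otherwise we call the six other partitions the \emph{separations of the quadruple}.

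\begin{lemma}\label{lem:radon}
Four distinct points satisfy the six separations of their quadruple if and only if their orientations agree with $\chi$ on all four triples, or with $-\chi$ on all four triples.
\end{lemma}
\begin{proof}
If $b$ lies on the segment $ac$, then both $(\{b\},\{a,c,d\})$ and $(\{b,d\},\{a,c\})$ have intersecting hulls. So both conditions imply general position. In general position, both say that the Radon partition is the one defined by $\chi$.
\end{proof}

\begin{theorem}\label{thm:main}
Deciding whether a graph has a greedy drawing in $\mathbb R^2$ is $\ER$-complete, even for graphs of diameter at most three.
\end{theorem}
\begin{proof}
Greediness is expressed by the formula $\bigwedge_{s\neq t}\bigvee_{u:\,su\in E}\,|ut|^2<|st|^2$, which has polynomial size. So the problem lies in $\ER$.

For hardness, let $\chi$ be an instance of simple order type realizability with $|V|\ge4$. If some quadruple has four equal signs, output $K_{1,6}$, which has no greedy drawing. Otherwise, apply Proposition~\ref{prop:graph} to the separations of all quadruples.

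A realization of $\chi$ satisfies these separations. Conversely, a placement that satisfies them agrees with $\chi$ or with $-\chi$ on each quadruple, by Lemma~\ref{lem:radon}. Quadruples that share a triple make the same choice, so all quadruples do. Hence the placement or its mirror image realizes $\chi$.
\end{proof}

Let $W(n)$ be the least $W$ such that every greedy-drawable graph with at most $n$ nodes has a greedy drawing on the grid $\{0,\dots,W\}^2$. Our lower bound uses repeated squaring in projective coordinates. This idea is due to Goodman, Pollack and Sturmfels~\cite{gps}, and McDiarmid and M\"uller~\cite{mm} used it for disk and segment graphs. We spell out a version that needs only linearly many separations.

\begin{theorem}\label{thm:grid}
$W(n)=2^{2^{\Theta(n)}}$.
\end{theorem}
\begin{proof}
For the upper bound, we use the following result of Basu, Pollack and Roy~\cite{bpr}. Consider strict polynomial inequalities in $k$ variables, of degree at most $\Delta\ge2$ and with integer coefficients of at most $\tau$ bits. If they have a common solution, then they have a rational one with $\tau\Delta^{O(k)}$ bits per coordinate. Given a greedy drawing, fix a closer neighbor for each source and target. This yields strict quadratic inequalities in at most $2n$ variables with bounded coefficients. Take such a rational solution, multiply it by the product of its denominators, and translate it. The result is a greedy drawing on a grid of side $2^{2^{O(n)}}$.

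For the lower bound, we describe $O(m)$ conditions on $O(m)$ points. There is a triangle $XYO$ with an interior point $U$. All further points lie strictly on the same side of the line $XY$ as $O$. For a point $p$ on this side, let $(\alpha_p,\beta_p,\gamma_p)$ be its barycentric coordinates with respect to $X,Y,O$, and put
\[
x(p)=\frac{\alpha_p\gamma_U}{\alpha_U\gamma_p},\qquad y(p)=\frac{\beta_p\gamma_U}{\beta_U\gamma_p}.
\]
In these projective coordinates, $O=(0,0)$ and $U=(1,1)$. Represent $X$ by $(1,0,0)$, $Y$ by $(0,1,0)$, and $p$ by $(x(p),y(p),1)$. The determinant of three such vectors has the sign of the orientation of the three points, multiplied by that of $XYO$.

We require points $a,b$ with $x(a)<0$ and $y(b)<0$ such that $U$ lies in the interior of the triangle $Oab$. We require a point $p_0$ with $x(p_0)>x(b)$ and $x(p_0)>y(p_0)>y(a)$. For $i=0,\dots,m-1$, we require points $q_i,r_i,s_i,p_{i+1}$ with
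\begin{align*}
&y(q_i)>x(q_i)>x(p_i), &&0<x(r_i)<1,\quad y(r_i)>y(q_i),\\
&x(s_i)>x(p_i),\quad y(s_i)x(r_i)>y(r_i)x(s_i), &&x(p_{i+1})>y(p_{i+1})>y(s_i).
\end{align*}
Each inequality states the sign of one of the determinants above. So all our conditions amount to $O(m)$ orientations, prescribed relative to that of $XYO$.

The conditions can be met. Let $U$ be the centroid, so that all coordinate pairs with $x+y>-1$ occur. Take $a=(-0.1,3)$ and $b=(3,-0.1)$, and choose the other points one after another in the positive quadrant. Since all conditions are open, we can perturb this configuration into general position. Let $\chi$ be its orientation map.

The conditions force large coordinates. We have $(1,1)=\mu\,(x(a),y(a))+\nu\,(x(b),y(b))$ with $\mu,\nu>0$ and $\mu+\nu<1$. Thus $\nu x(b)>1$ and $\mu y(a)>1$. One of $\mu,\nu$ is less than $\frac12$, so $x(p_0)>2$. Moreover,
\[
x(p_{i+1})>y(s_i)>\frac{y(r_i)\,x(s_i)}{x(r_i)}>x(p_i)^2 ,
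\]
and hence $x(p_m)>2^{2^m}$.

Each prescribed triple can be obtained from $\{X,Y,O\}$ by at most three exchanges of a single point. Each exchange involves one quadruple. Apply Proposition~\ref{prop:graph} to the separations that $\chi$ defines on these $O(m)$ quadruples. The resulting graph has $O(m)$ nodes and is greedy-drawable. By Lemma~\ref{lem:radon}, every greedy drawing gives all prescribed triples the required orientation relative to $XYO$. If the drawing lies on $\{0,\dots,W\}^2$, then
\[
2^{2^m}<x(p_m)=\frac{[p_mYO]\,[XYU]}{[UYO]\,[XYp_m]}\le W^4 ,
\]
because the four brackets are nonzero integers of absolute value at most $W^2$.
\end{proof}

\section{Conclusion}

We have shown that recognizing the graphs with a Euclidean greedy drawing is as hard as solving polynomial systems over the reals, and that such drawings can require exponentially many bits per coordinate. Unless $\mathrm P=\ER$, efficiently testable characterizations like those for trees~\cite{np,mn} are therefore confined to restricted graph classes.

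Our graphs contain a large clique. It remains open whether the problem is hard for planar graphs, where the 3-connected case is trivial, or for graphs of bounded degree. Our capacity count also relies on angles in the plane, so the complexity in $\mathbb R^d$ for fixed $d\ge3$ is open as well.

\end{document}
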